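\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\KSh}{\mathrm{KSh}}
\newcommand{\Kriz}{K\v r\'i\v z}
\newcommand{\Pal}{P\'alv\"olgyi}

\title{A Short Proof of the nearcircumsphere-Ramsey Theorem for\\
Solvable Transitive Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite set on which a solvable group of isometries acts transitively, and let $R$ be any number larger than its circumradius.
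\Pal{} showed, using equivariant topology, that every $r$-coloring of a sphere of radius $R$ and large enough dimension has a monochromatic congruent copy of $P$.
We give a short proof whose only combinatorial input is the finite Ramsey theorem.
The topology is replaced by an observation on where a permutation attains its maximum in a sliding window.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finite set $P\subset\R^d$ is \emph{Ramsey} if, for any number of colors, a monochromatic congruent copy of $P$ is unavoidable in Euclidean spaces of high dimension.
Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus~\cite{EGMRSS} introduced this notion and showed that a Ramsey set has to lie on a sphere.
Frankl and R\"odl~\cite{FR} proved that simplices are Ramsey.
\Kriz~\cite{Kriz} proved the same for \emph{solvable transitive} sets, that is, for sets on which some solvable group of isometries acts transitively; these include the regular polygons.
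Very recently, \Pal~\cite{Heptagon} exhibited a spherical set that is not Ramsey, and OpenAI~\cite{OpenAI} announced a classification by which every transitive set is Ramsey.

Our concern is how small a sphere already forces the monochromatic copy.
The \emph{circumradius} of a spherical set $P$ is the radius of the sphere through $P$ whose center lies in the affine hull of $P$.
We write $\Sph_R^n$ for the sphere of radius $R$ about the origin of $\R^{n+1}$, and $[n]=\{1,\ldots,n\}$.

\begin{definition}[\cite{Pal}]
A finite spherical set $P$ of circumradius $\rho$ is \emph{nearcircumsphere-Ramsey} (\emph{ncs-Ramsey}) if, given $r\in\N$ and $\eps>0$, one can find $n$ so that each $r$-coloring of $\Sph^n_{\rho+\eps}$ has a monochromatic congruent copy of $P$.
\end{definition}

This property was established for two points by Graham~\cite{Graham} and Lov\'asz~\cite{Lovasz}, for bricks by Frankl and R\"odl~\cite{FR}, and for simplices by Matou\v sek and R\"odl~\cite{MR}.
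The purpose of this note is to give a short proof of the main theorem of~\cite{Pal}.

\begin{theorem}[\Pal]\label{thm:main}
Every finite solvable transitive set is ncs-Ramsey.
\end{theorem}

The original proof rests on the \emph{Kneser-shift graph} $\KSh_p(n,k)$.
Its vertices are the sequences of $p-1$ pairwise disjoint $k$-subsets of $[n]$, and any $p$ pairwise disjoint $k$-sets $A_1,\ldots,A_p$ give an edge from $(A_1,\ldots,A_{p-1})$ to $(A_2,\ldots,A_p)$.
It is shown in~\cite{Pal} that for prime $p$ the chromatic number of this graph tends to infinity with $n-pk$.
This is done by applying Ziegler's $\mathbb Z_p$-Tucker lemma~\cite{Ziegler} to a labeling built from iterated posets of downsets.
A footnote there points out that an excess $n-pk$ of size $\eps k$ would be enough for Theorem~\ref{thm:main}, but that the author found no easier proof of such a statement.
Our main contribution is such a proof. It takes half a page and does not need $p$ to be prime.

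\begin{theorem}[Weak Kneser-shift theorem]\label{thm:shift}
For all integers $p\geq2$, $r\geq1$ and every $\eta>0$, there are $n,k\in\N$ with $n\leq(1+\eta)pk$ such that the following holds.
If $c$ is an $r$-coloring of the vertices of $\KSh_p(n,k)$, then
\[
 c(A_1,\ldots,A_{p-1})=c(A_2,\ldots,A_p)
\]
for some pairwise disjoint $k$-sets $A_1,\ldots,A_p\subseteq[n]$.
\end{theorem}

The case $p=2$ is due to Szemer\'edi, see \cite[Lemma~4]{ES}.
Our proof maps an ordinary shift graph into $\KSh_p(n,k)$.
For $p=2$ this is close in spirit to the almost bipartite graphs of Erd\H{o}s, Hajnal, and Szemer\'edi~\cite{EHS}, and Ramsey's theorem was already used to approach the circumradius in~\cite{MR}.
Selecting the extreme element of a sliding window under a random order is a known device in string algorithms~\cite{SWA}, as is reducing its position modulo an integer~\cite{GKP}.

The passage from Theorem~\ref{thm:shift} to Theorem~\ref{thm:main} also becomes shorter.
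In~\cite{Pal} it is carried out on words, which requires a hierarchy of atoms, simultaneous rotation systems, and compositions of dense block maps.
We return instead to \Kriz's framework of equivalence relations on a configuration, and keep track of the radius.
Since configurations can be rescaled freely, the usual product argument of \cite{EGMRSS,Kriz} takes over the role of the atoms, and a single gluing lemma handles all the group theory.
The gluing and the induction over a solvable group are \Kriz's ideas.
The use of a Kneser-shift edge to obtain the rotation identity \eqref{eq:rotation} is \Pal's.

\subsection*{Organization and AI use}

Section~\ref{sec:triangle} is an informal illustration, on which nothing later depends.
The complete proof consists of the product lemma in Section~\ref{sec:relations}, the proof of Theorem~\ref{thm:shift} in Section~\ref{sec:shift}, and the gluing argument in Section~\ref{sec:groups}.
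Section~\ref{sec:conclusion} says what the method does not give.
The proofs and the text were produced by an AI system, Claude.

\section{Main ideas for the equilateral triangle}\label{sec:triangle}

For $p=3$ we need three disjoint sets that almost cover the ground set.
Our ground set consists of permutations.
Slide a window along integers $v_1<v_2<\cdots$, and mark every third element of the window:
\[
\begin{array}{c|cccccccccc}
 &v_1&v_2&v_3&v_4&v_5&v_6&v_7&v_8&v_9&v_{10}\\ \hline
W_1&\circ&\circ&\bullet&\circ&\circ&\bullet&\circ&\circ&&\\
W_2&&\circ&\circ&\bullet&\circ&\circ&\bullet&\circ&\circ&\\
W_3&&&\circ&\circ&\bullet&\circ&\circ&\bullet&\circ&\circ
\end{array}
\]
Let $A_i$ be the set of permutations whose maximum on $W_i$ is attained at a marked element.
All marks lie in the common part of the windows and no column has two marks, so $A_1,A_2,A_3$ are disjoint.
For long windows, each of them contains nearly a third of all permutations.
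Ramsey's theorem lets us choose the $v_i$ so that $(A_1,A_2)$ and $(A_2,A_3)$ get the same color.

Now name the vertices of the triangle $1,2,3$, and let $f$ be a coloring of the words of length $n$ in these letters.
Write $z_1z_2z_3$ for the word with $z_i$ on $A_i$ and with $1$ on the few remaining coordinates.
Theorem~\ref{thm:shift} lets us arrange that $f(z_1z_21)=f(1z_1z_2)$ for all $z_1,z_2$.
After scaling, the words $123$, $231$, $312$ form a copy of the triangle on a sphere of nearly optimal radius, and the first two have the same color.
So we can force two vertices to agree.
By taking products, we may then assume that $f$ does not distinguish the letters $1$ and $2$ in any coordinate.
A second application of Theorem~\ref{thm:shift} gives
\[
 f(123)=f(231)=f(131)=f(311)=f(312),
\]
and the triangle is monochromatic.

\section{Ramsey relations and their products}\label{sec:relations}

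From now on, $P\subset\R^d$ is a fixed finite set whose points all have norm $\rho$.
An \emph{embedding} is a distance-preserving map, and a \emph{symmetry} is a distance-preserving permutation of $P$.

\begin{definition}\label{def:relation}
An equivalence relation $E$ on $P$ is \emph{ncs-Ramsey} if for every $r\in\N$ and $R>\rho$ there is a finite subset $Y$ of some sphere $\Sph_R^n$ with the following property.
For every $c:Y\to[r]$ there is an embedding $\varphi:P\to Y$ such that $c(\varphi(x))=c(\varphi(y))$ whenever $x\,E\,y$.
\end{definition}

Equality is an ncs-Ramsey relation, as shown by $Y=P\times\{\sqrt{R^2-\rho^2}\}$.
Our aim is to reach the relation with a single class.

\begin{lemma}[Product lemma]\label{lem:product}
Let $E$ be ncs-Ramsey, let $r,n\in\N$, and let $R>\rho$.
There are finite sets $Y_1,\ldots,Y_n$ of vectors of norm $R$ such that for every $c:Y_1\times\cdots\times Y_n\to[r]$ there are embeddings $\varphi_i:P\to Y_i$ for which
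\[
 c(\varphi_1(x_1),\ldots,\varphi_n(x_n))
\]
depends only on the $E$-classes of $x_1,\ldots,x_n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being the definition.
Take $Y_1,\ldots,Y_{n-1}$ for $r^{|P|}$ colors, and let $Z$ be their product.
Then take $Y_n$ from Definition~\ref{def:relation} for $r^{|Z|}$ colors.
Given $c$, color each $y\in Y_n$ by the function $c(\,\cdot\,,y):Z\to[r]$.
This yields $\varphi_n$ such that $c(z,\varphi_n(x))$ depends only on $z$ and on the class of $x$.
Next color each $z\in Z$ by the function $x\mapsto c(z,\varphi_n(x))$, and obtain $\varphi_1,\ldots,\varphi_{n-1}$ from the induction hypothesis.
\end{proof}

\section{Proof of the weak Kneser-shift theorem}\label{sec:shift}

We use Ramsey's theorem~\cite{Ramsey} in the following form.
For all $\ell,r\in\N$ there is an $N$ such that, however the $\ell$-subsets of $[N]$ are $r$-colored, some $(\ell+1)$-subset of $[N]$ has all its $\ell$-subsets of the same color.

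\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Choose an integer $q\geq1/\eta$ and put $m=pq+p-1$.
Let $N$ be given by Ramsey's theorem for $\ell=m+p-2$ and $r$ colors.
Put $n=N!$, and identify $[n]$ with the set of permutations $\pi:[N]\to[N]$.

For an $m$-set $W=\{w_1<\cdots<w_m\}\subseteq[N]$, call $w_p,w_{2p},\ldots,w_{qp}$ its \emph{marked} elements, and let
\[
 A(W)=\{\pi:\text{the maximum of $\pi$ on $W$ is attained at a marked element of $W$}\}.
\]
By symmetry, each element of $W$ carries the maximum for exactly $n/m$ permutations.
Hence $A(W)$ has size $k=qn/m$, and $n/(pk)=m/(pq)\leq1+\eta$.

\begin{claim}
Let $1\leq j\leq p-1$, and let $v_1<\cdots<v_{m+j}$ be elements of $[N]$.
If $W=\{v_1,\ldots,v_m\}$ and $W'=\{v_{1+j},\ldots,v_{m+j}\}$, then $A(W)\cap A(W')=\emptyset$.
\end{claim}

Indeed, the marked elements of $W$ have indices $p,2p,\ldots,qp$, and those of $W'$ have indices $p+j,2p+j,\ldots,qp+j$.
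All these indices lie between $1+j$ and $m$, so all marked elements belong to $W\cap W'$.
For $\pi\in A(W)\cap A(W')$, the maxima on $W$ and on $W'$ would therefore both be attained at the point where $\pi$ is largest on $W\cap W'$.
That point would be marked in both sets, which is impossible as $j\not\equiv0\pmod p$.
This proves the claim.

For a set $V=\{v_1<v_2<\cdots\}\subseteq[N]$ and $1\leq i\leq|V|-m+1$, write
\[
 A_i(V)=A(\{v_i,\ldots,v_{i+m-1}\}).
\]
If $|V|\leq m+p-1$, these sets are pairwise disjoint by the claim.
So we may give each $\ell$-set $V$ the color $c(A_1(V),\ldots,A_{p-1}(V))$.
Let $U$ be an $(\ell+1)$-set whose $\ell$-subsets all have the same color, and put $A_i=A_i(U)$ for $i\in[p]$.
These $k$-sets are pairwise disjoint.
The color of $U\setminus\{\max U\}$ is $c(A_1,\ldots,A_{p-1})$, and the color of $U\setminus\{\min U\}$ is $c(A_2,\ldots,A_p)$, so the two are equal.
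\end{proof}

\section{Gluing and solvable extensions}\label{sec:groups}

An equivalence relation $F$ on $P$ is \emph{$g$-invariant} if $x\,F\,y$ implies $gx\,F\,gy$.

\begin{lemma}[Gluing lemma]\label{lem:glue}
Let $E$ be an ncs-Ramsey relation and let $g$ be a symmetry of $P$.
Let $S$ be a nonempty subset of one $E$-class, and let $F\subseteq E$ be a $g$-invariant equivalence relation.
Then the equivalence relation generated by $F$ and the pairs $(s,gs)$, $s\in S$, is ncs-Ramsey.
\end{lemma}

\begin{proof}
Fix $r\in\N$ and $R>\rho$.
Choose $p\geq2$ such that $g^p$ is the identity, and $\eta>0$ such that $\rho\sqrt{1+\eta}<R$.
Let $n,k$ be given by Theorem~\ref{thm:shift} for $p$, $\eta$, and $r^{|P|^{p-1}}$ colors.
Then $R'=R\sqrt{pk/n}$ is larger than $\rho$, so Lemma~\ref{lem:product} provides $Y_1,\ldots,Y_n$ for $E$, $r$ colors, and radius $R'$.
Every point of
\[
 Y=\frac1{\sqrt{pk}}\,(Y_1\times\cdots\times Y_n)
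\]
has norm $R'\sqrt{n/(pk)}=R$.

Let $c:Y\to[r]$.
By Lemma~\ref{lem:product} there are embeddings $\varphi_i:P\to Y_i$ such that, with
\[
 \Phi(x_1,\ldots,x_n)=\frac1{\sqrt{pk}}\,(\varphi_1(x_1),\ldots,\varphi_n(x_n)),
\]
the coloring $f=c\circ\Phi$ of $P^n$ depends only on the $E$-classes of the letters.

Fix $u\in S$.
Color a vertex $(A_1,\ldots,A_{p-1})$ of $\KSh_p(n,k)$ by the function $P^{p-1}\to[r]$ that sends $(z_1,\ldots,z_{p-1})$ to the $f$-color of the word with $z_i$ on $A_i$ and $u$ elsewhere.
Let $A_1,\ldots,A_p$ be the sets that Theorem~\ref{thm:shift} gives for this coloring.
Write $[z_1,\ldots,z_p]\in P^n$ for the word with $z_i$ on $A_i$ for each $i\in[p]$, and $u$ elsewhere.
The conclusion of the theorem reads
\begin{equation}\label{eq:rotation}
 f[z_1,\ldots,z_{p-1},u]=f[u,z_1,\ldots,z_{p-1}]
 \qquad\text{for all }z_1,\ldots,z_{p-1}\in P.
\end{equation}

Define $\varphi:P\to Y$ by $\varphi(x)=\Phi[x,gx,\ldots,g^{p-1}x]$.
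This is an embedding, because
\[
 \|\varphi(x)-\varphi(y)\|^2=\frac1{pk}\sum_{j=0}^{p-1}k\,\|g^jx-g^jy\|^2=\|x-y\|^2.
\]
If $x\,F\,y$, then $g^jx\,E\,g^jy$ for every $j$, and so $c(\varphi(x))=c(\varphi(y))$.
If $s\in S$, then $s\,E\,u$, and \eqref{eq:rotation} gives the middle equality in
\[
 f[s,gs,\ldots,g^{p-1}s]
 =f[u,gs,\ldots,g^{p-1}s]
 =f[gs,\ldots,g^{p-1}s,u]
 =f[gs,\ldots,g^{p-1}s,s].
\]
The first term is $c(\varphi(s))$, and the last one is $c(\varphi(gs))$ since $g^ps=s$.
Thus $c\circ\varphi$ agrees on all generating pairs, and hence on the relation they generate.
\end{proof}

\begin{proposition}\label{prop:orbits}
If $G$ is a solvable group of symmetries of $P$, then the relation of lying in the same $G$-orbit is ncs-Ramsey.
\end{proposition}

\begin{proof}
We use induction on $|G|$; for the trivial group the relation is equality.
Otherwise $G$ has a proper normal subgroup $H$ with $G/H$ cyclic, generated by $gH$, say.
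List the points of $P$ as $x_1,\ldots,x_{|P|}$ so that each cycle of $g$ appears as a consecutive run $y,gy,g^2y,\ldots$\,.
Let $E_t$ be the equivalence relation generated by the pairs $(x,hx)$ with $x\in P$, $h\in H$, and the pairs $(x_i,gx_i)$ with $i\leq t$.
Then $E_0$ is ncs-Ramsey by the induction hypothesis, and the classes of $E_{|P|}$ are the $G$-orbits.
It remains to pass from $E_{t-1}$ to $E_t$.

Let $x_a$ be the first point of the run containing $x_t$.
The set $S=\{x_a,\ldots,x_t\}$ lies in one $E_{t-1}$-class, since $x_{i+1}=gx_i$ for $a\leq i<t$.
The relation $F=E_{a-1}\subseteq E_{t-1}$ is $g$-invariant, because $H$ is normal and $\{x_1,\ldots,x_{a-1}\}$ is a union of cycles of $g$.
Finally, $F$ and the pairs $(s,gs)$, $s\in S$, generate $E_t$.
So if $E_{t-1}$ is ncs-Ramsey, then so is $E_t$, by Lemma~\ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
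Move the center of the circumsphere of $P$ to the origin, so that $\rho$ is the circumradius.
The given group of isometries induces a finite solvable group of symmetries of $P$ with a single orbit.
Apply Proposition~\ref{prop:orbits} to this group, and take $R=\rho+\eps$ in Definition~\ref{def:relation}.
We obtain a finite set $Y\subset\Sph_{\rho+\eps}^n$, every $r$-coloring of which has a monochromatic congruent copy of $P$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We close with two limitations of the argument.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item
We have proved Theorem~\ref{thm:main} in full, but not the Kneser-shift theorem of~\cite{Pal}, in which the excess $n-pk$ is independent of $k$.
What we get, for every $p\geq2$ and $\eps>0$, is
\[
 \chi\bigl(\KSh_p(\lceil(p+\eps)k\rceil,k)\bigr)\to\infty\qquad\text{as }k\to\infty.
\]
To see this, take $n_0,k_0$ from Theorem~\ref{thm:shift} with $\eta=\eps/(2p)$, replace each element of $[n_0]$ by $\lceil k/k_0\rceil$ copies, and assign to each $k_0$-set a fixed $k$-subset of its blow-up.
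This preserves disjointness and uses at most $(p+\eps/2)k+n_0$ elements.
Whether a constant excess suffices for composite $p$, as asked in~\cite{Pal}, is not decided by our method.

\item
Lemma~\ref{lem:glue} holds for arbitrary symmetries.
Solvability enters only in Proposition~\ref{prop:orbits}, where it supplies the $g$-invariant relations $F$.
Can Theorem~\ref{thm:shift} be combined with the methods of~\cite{OpenAI} to show that all transitive sets are ncs-Ramsey?
\end{enumerate}

\end{document}
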